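\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\newcommand{\dimnuc}{\mathrm{dim}_{\mathrm{nuc}}}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
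\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Cs}{\mathrm C^*}

\begin{document}
\title[Nuclear dimension of $^*$-homomorphisms]{Nuclear dimension and $\cZ$-stability of $^*$-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Winter's $\cZ$-stability theorem fails for $^*$-homomorphisms: there is a simple unital AH algebra with unital embeddings of arbitrarily large finite nuclear dimension into simple $\Cs$-algebras. The theorem does hold for maps out of simple nuclear algebras that have uniform property $\Gamma$ or no traces. We also show that the nuclear dimension of a morphism of extensions can exceed those of the induced maps on ideals and quotients.
\end{abstract}

\maketitle

\section{Introduction}
\renewcommand{\thetheorem}{\Alph{theorem}}

The nuclear dimension of Winter and Zacharias (\cite{WZ10}) extends covering dimension from spaces to $\Cs$-algebras. It takes every value on commutative algebras, but on simple algebras it collapses. Winter's $\cZ$-stability theorem (\cite{Wi12}) says that a simple, separable, unital, infinite-dimensional $\Cs$-algebra of finite nuclear dimension absorbs the Jiang--Su algebra $\cZ$, and this in turn forces the dimension to be at most one (\cite{CETWW}). These are two of the implications in the Toms--Winter conjecture, whose proof has recently been completed (see \cite{EHSSTW}). An extension of both implications to algebras without elementary subquotients appears in \cite{OAI}.

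The definition of nuclear dimension applies equally to maps (\cite{TW14}), and computations for algebras often pass through maps. For instance, Evington, Ng, Sims and White (\cite{ENSW}), following Brake and Winter (\cite{BW19}), compute the nuclear dimension of certain extensions by cutting the identity into pieces and applying classification theorems to the pieces. This calls for a regularity theory of maps. Bosa, Gabe, Sims and White proved that nuclear $\cO_\infty$-stable $^*$-homomorphisms with separable exact domain have nuclear dimension at most one (\cite[Theorem~C]{BGSW}). Directly after that statement, they name as a key goal a notion of $\cZ$-stability for maps, together with an analogue of Winter's theorem.

Modelled on Gabe's definition of $\cO_\infty$-stability (\cite{Ga20}), call a unital $^*$-homomorphism $\phi\colon A\to B$ \emph{$\cZ$-stable} if $\cZ$ embeds unitally in the relative commutant $B_\omega\cap\phi(A)'$. The problem then takes the following form.

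\begin{question}\label{q:main}
Let $A$ be a simple, separable, unital, nuclear, infinite-dimensional $\Cs$-algebra, and let $\phi\colon A\to B$ be a unital $^*$-homomorphism of finite nuclear dimension. Is $\phi$ $\cZ$-stable? Is $\dimnuc(\phi)\le1$?
\end{question}

Earlier work in this direction includes Castillejos and Neagu's study of zero-dimensional maps (\cite{CN}) and Bosa and Vilalta's theory of comparison and divisibility for maps (\cite{BV}). Our main theorem answers both parts of Question~\ref{q:main} negatively, and shows that no constant can take the place of $1$.

\begin{theorem}\label{thm:main}
There is a simple, separable, unital AH algebra $A$ with the following property. For every $d\ge1$ there are a simple, separable, unital $\Cs$-algebra $B_d$ and a unital embedding $\phi_d\colon A\to B_d$ such that
\begin{equation}
d\le\dimnuc(\phi_d)\le 2d+1.
\end{equation}
Moreover, there are projections $p,q\in A\otimes\K$ such that $p^{\oplus(l+1)}\precsim q^{\oplus l}$ for some $l$, but $\phi_d(p)\not\precsim\phi_d(q)$. In particular, $\phi_d$ is not $\cZ$-stable.
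\end{theorem}

The statement about projections makes the answer independent of our choice of definition. It rules out Winter's theorem for every notion of $\cZ$-stability of maps that implies strict comparison.

The counterexample depends on the tracial structure of $A$. Our second theorem shows that this is unavoidable, by proving Winter's theorem for maps under a tracial hypothesis on the domain and no hypothesis on the codomain.

\begin{theorem}\label{thm:gamma}
Let $A$ be a simple, separable, unital, nuclear, infinite-dimensional $\Cs$-algebra that has uniform property $\Gamma$ or has no traces. For a unital $^*$-homomorphism $\phi\colon A\to B$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\dimnuc(\phi)<\infty$;
\item $\phi$ is $\cZ$-stable;
\item $\dimnuc(\phi)\le1$.
\end{enumerate}
If $A$ has no traces, these imply that $\cO_\infty$ embeds unitally in $B_\omega\cap\phi(A)'$.
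\end{theorem}

Uniform property $\Gamma$ is much weaker than $\cZ$-stability. It holds when $A$ has a unique trace (see \cite{CETW}), and when $A$ is an AH algebra of stable rank one (\cite{Va26}) or of subquadratic dimension growth (\cite{KT26}). The first simple nuclear non-elementary algebra without it was found by Toms (\cite{To26}), and the algebra of Theorem~\ref{thm:main} is another. For $A$ and $\phi$ as in Question~\ref{q:main}, the picture is now as follows.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Hypothesis&$\cZ$-stable?&$\dimnuc(\phi)$&Reference\\
\hline
$\phi=\id_A$&yes&$\le1$&\cite{Wi12,CETWW}\\
$A$ has no traces&yes&$\le1$&Theorem~\ref{thm:gamma}\\
$A$ has uniform property $\Gamma$&yes&$\le1$&Theorem~\ref{thm:gamma}\\
none&not always&unbounded&Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}

In \cite[Question~A]{ENSW} it is asked whether the nuclear dimension of an extension is the maximum of those of the ideal and the quotient; see \cite{EFS} for recent progress. We do not settle that question for algebras, but our construction shows that its analogue for maps fails.

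\begin{corollary}\label{cor:ext}
For every $d\ge1$ there are a $^*$-homomorphism $\Phi\colon I_0\to J_0$ with separable nuclear domain, and ideals $I_0\supseteq\dots\supseteq I_{d+1}=0$ and $J_0\supseteq\dots\supseteq J_{d+1}=0$ with $\Phi(I_j)\subseteq J_j$, such that every induced map $I_j/I_{j+1}\to J_j/J_{j+1}$ has nuclear dimension at most $2$, while $\dimnuc(\Phi)\ge d$.
\end{corollary}

The proof of Theorem~\ref{thm:main} belongs to the tradition of Villadsen's constructions (\cite{Vi98,Vi99}), in which an Euler class survives through an inductive limit. The new difficulty is that finite nuclear dimension requires multiplicities far larger than the dimensions of the spaces in the limit, and the obstruction has to withstand all of them. We use an Euler class in stable cohomotopy. James periodicity makes it independent of the multiplicity, and the Segal conjecture, proved by Carlsson (\cite{Ca84}), carries it from one stage to the next. The use of the Segal conjecture to obtain Borsuk--Ulam theorems for $p$-groups goes back to Bartsch (\cite{Ba92}). Theorem~\ref{thm:gamma} is proved by adapting Matui and Sato's work on property (SI) (\cite{MS12}).

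Section~\ref{sec:prelims} fixes notation and records a comparison lemma. Section~\ref{sec:machinery} outlines the proof of Theorem~\ref{thm:main} and develops the topology it needs, and Section~\ref{sec:proof} completes that proof. Theorem~\ref{thm:gamma} is proved in Section~\ref{sec:gamma} and Corollary~\ref{cor:ext} in Section~\ref{sec:ext}.

\renewcommand{\thetheorem}{\arabic{theorem}}
\numberwithin{theorem}{section}
\section{Preliminaries}\label{sec:prelims}

Fix a free ultrafilter $\omega$ on $\mathbb N$, and write $B_\omega$ for the ultrapower of $B$. We abbreviate `completely positive and contractive' to c.p.c. For order zero maps we refer to \cite{WZ09}. Cones over finite-dimensional algebras are projective. Hence c.p.c.\ order zero maps with finite-dimensional domain lift along quotient maps, and can be perturbed into a finite stage of an inductive limit (see \cite[Section~1.2]{Wi09}).

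\begin{definition}[{\cite[Definition~2.2]{TW14}}]
A $^*$-homomorphism $\phi\colon A\to B$ has $\dimnuc(\phi)\le n$ if it is a point-norm limit of maps $\sum_{j=0}^n\chi_j\circ\psi_j$, where each $\psi_j\colon A\to F_j$ is a c.p.c.\ map into a finite-dimensional $\Cs$-algebra and each $\chi_j\colon F_j\to B$ is c.p.c.\ and order zero.
\end{definition}

We write $\precsim$ for Cuntz subequivalence, and $a<_sb$ if $a^{\oplus(l+1)}\precsim b^{\oplus l}$ for some $l$. The next lemma is Robert's comparison theorem (\cite{Ro11}). His argument applies to maps, and we include it for completeness.

\begin{lemma}\label{lem:comparison}
Let $A$ be separable and let $\phi\colon A\to B$ be a $^*$-homomorphism with $\dimnuc(\phi)\le n$. If $a,b_0,\dots,b_n$ are positive matrices over $A$ with $a<_sb_j$ for all $j$, then $\phi(a)\precsim\phi(b_0)\oplus\dots\oplus\phi(b_n)$.
\end{lemma}

\begin{proof}
A sequence of approximations gives c.p.c.\ maps $\psi_j\colon A\to Q_j$ and c.p.c.\ order zero maps $\chi_j\colon Q_j\to B_\omega$ with $\sum_{j=0}^n\chi_j\psi_j=\phi$, where each $Q_j$ is a quotient of a product of finite-dimensional algebras. The kernel of an order zero map is an ideal, so we may assume that $\chi_j$ is injective. Write $\chi_j=h_j\pi_j$, where $\pi_j$ is a $^*$-homomorphism and $h_j\ge0$ commutes with its range.

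If $x,y\in A_+$ are orthogonal, then so are $\chi_j\psi_j(x)\le\phi(x)$ and $\chi_j\psi_j(y)\le\phi(y)$. Thus $h_j^2\pi_j(\psi_j(x)\psi_j(y))=0$, which gives $\psi_j(x)\psi_j(y)=0$. So $\psi_j$ is order zero.

Order zero maps preserve Cuntz subequivalence (\cite{WZ09}). Almost unperforation of the Cuntz semigroup passes to products and quotients (\cite{Ro11}), and so holds for $Q_j$. Therefore $\psi_j(a)\precsim\psi_j(b_j)$, and $\chi_j\psi_j(a)\precsim\chi_j\psi_j(b_j)\le\phi(b_j)$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:Zstable}
Let $A$ be simple, separable, unital and nuclear, and let $\phi\colon A\to B$ be unital and $\cZ$-stable. Then $\dimnuc(\phi)\le1$, and $a<_sb$ implies $\phi(a)\precsim\phi(b)$.
\end{lemma}

\begin{proof}
As a map into $B_\omega$, $\phi$ factors through $A\otimes\cZ$. This algebra has nuclear dimension at most one (\cite{CETWW}) and almost unperforated Cuntz semigroup (\cite{Ro04}). Both conclusions pass from $B_\omega$ to $B$, the first by lifting order zero maps.
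\end{proof}

We write $\theta^k$ for the trivial complex vector bundle of rank $k$, with $\theta=\theta^1$, and we suppress pullbacks from the notation. For complex bundles, $P\precsim Q$ means that $P$ is isomorphic to a subbundle of $Q$. Over a closed manifold $X$, obstruction theory gives
\begin{equation}\label{eq:rank}
\rank Q-\rank P\ge\dim X\quad\Longrightarrow\quad P\precsim Q.
\end{equation}
For a Hermitian bundle $H$, we write $\Herm(H)$ for the real bundle of self-adjoint endomorphisms, and $C(X,\End H)$ for the $\Cs$-algebra of sections of $\End H$.

Our reference for genuine equivariant spectra, including the Wirthm\"uller and Adams isomorphisms, is \cite{LMS}. We write $S^G$, $\Phi^GS$, $S^{hG}$ and $S_{hG}$ for fixed points, geometric fixed points, homotopy fixed points and homotopy orbits. We use the Segal conjecture in the following standard form.

\begin{theorem}[Carlsson, \cite{Ca84}]\label{thm:segal}
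If $G$ is a finite $2$-group and $S$ is a finite genuine $G$-spectrum, then $S^G\to S^{hG}$ is an equivalence after $2$-completion.
\end{theorem}

\section{Machinery of proof}\label{sec:machinery}

We begin with an outline. The algebra $A$ will be a limit of homogeneous algebras $A_i$ over manifolds $X_i$. We shall represent $A_i$ with multiplicity a bundle $E$, of very large rank $N$, that is trivial on each of $d+1$ open sets. On each of these sets the representation has a large matrix algebra in its commutant, and then two colours suffice. This is the source of the upper bound $2d+1$.

For the lower bound we use Lemma~\ref{lem:comparison}. We need bundles $V_1,\dots,V_d$ over $X_i$ such that $\bigoplus_aV_a^*\otimes E$ has no nowhere-zero section, even stably. The manifold $X_i$ has to be chosen \emph{before} $N$. In Subsection~\ref{sub:class} we therefore attach to $V_1,\dots,V_d$ a class that does not involve $N$. In Subsection~\ref{sub:mult} we show that it obstructs sections for arbitrarily large $N$. In Subsection~\ref{sub:segal} we show that it survives when the $V_a$ are tensored with a suitable bundle of large rank, which is what allows a simple limit.

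Throughout this section $d\ge1$ is fixed.

\subsection{The obstruction}\label{sub:class}

Let $K=\{\pm1\}^{d+1}$, and let $\sigma_0,\dots,\sigma_d$ be its coordinate characters. We use the same symbols for the associated real line bundles on $BK=(\RP^\infty)^{d+1}$ and on the base of any principal $K$-bundle. We write $\sigma_aP$ for $\sigma_a\otimes_\R P$.

Let $X$ be a closed connected smooth manifold with trivial $K$-action. A virtual real $K$-vector bundle $\xi$ on $X$ determines a virtual bundle on $X\times BK$, also denoted by $\xi$. Let $\Omega(X;\xi)$ be the bordism group of closed manifolds $P$ of dimension $\dim X-\rank\xi$, equipped with a map $P\to X\times BK$ and a stable isomorphism $TP\oplus\xi\cong TX$ (see \cite{Ko81}).

Let $\Sp(X,\xi)$ be the Thom spectrum $X^{\xi-TX}$, a finite genuine $K$-spectrum. By Atiyah duality it is the spectrum of sections of the bundle of spheres $S^\xi$ over $X$. The Pontryagin--Thom theorem gives
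\begin{equation}
\Omega(X;\xi)=\pi_0\big((X\times BK)^{\xi-TX}\big)=\pi_0\big(\Sp(X,\xi)_{hK}\big).
\end{equation}

Suppose that, after forgetting the action of $K$, $\xi$ is stably isomorphic to a vector bundle $U$ of the same rank. The inclusion $S^0\to S^U$ defines the Euler class $e(U)\in\pi_0\Sp(X,\xi)$. We denote its image in the homotopy orbits by
\begin{equation}
o(X,\xi,U)\in\Omega(X;\xi).
\end{equation}
Geometrically, this is the zero set of a transverse section of $U$, with the constant map to $BK$. Two identifications of $\xi$ with $U$ differ by a map from $X$ to the stable orthogonal group. Such a map acts on $\Omega(X;\xi)$ by an automorphism, which takes one of the resulting classes to the other. So \emph{the vanishing of $o(X,\xi,U)$ does not depend on the identification}.

\begin{definition}\label{def:system}
A \emph{$d$-system} consists of a closed connected manifold $X$, a smooth map $X\to\CP^d$, and non-zero Hermitian bundles $V_1,\dots,V_d$ on $X$. Write $L$ for the pullback of the hyperplane bundle, and put
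\begin{equation}
\Lambda=\bigoplus_{a=1}^dV_a,\qquad\Lambda_\sigma=\bigoplus_{a=1}^d\sigma_aV_a,\qquad W=\Hom(\Lambda_\sigma,\Lambda)\Big/\bigoplus_{a=1}^d\sigma_a\R1_{V_a}.
\end{equation}
Define
\begin{align}
\xi&=\sigma_0\Hom(\Lambda,\Lambda_\sigma\otimes L)-\sigma_0\Hom(\Lambda,\Lambda_\sigma)+W+\Herm(\Lambda_\sigma)+\R-\sigma_0,\label{eq:xi}\\
U&=\big(\End(\Lambda)\otimes L\big)\oplus\Big(\Herm(\Lambda)\Big/\bigoplus_{a=1}^d\R1_{V_a}\Big).\label{eq:U}
\end{align}
Forgetting the action of $K$ turns $\xi$ into $U$. We call the system \emph{essential} if $o(X,\xi,U)\ne0$.
\end{definition}

These formulae come out of the computation in the next subsection.

\subsection{Bundles of large rank}\label{sub:mult}

Fix a $d$-system. For $N\ge\rank\Lambda$, let $\St(\Lambda,\C^N)\to X$ be the bundle of linear isometries $u\colon\Lambda_x\to\C^N$. The group $\{\pm1\}^d$ acts freely on it by changing signs on the summands $V_a$. Set
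\begin{equation}
Z_N=\St(\Lambda,\C^N)/\{\pm1\}^d.
\end{equation}
Over $Z_N$ there is a tautological isometry $u\colon\Lambda_\sigma\to\theta^N$. Let $Q$ be the orthogonal complement of its range, and define a bundle of rank $N$ by
\begin{equation}
E_N=Q\oplus(\Lambda_\sigma\otimes L).
\end{equation}

\begin{lemma}\label{lem:E}
The bundle $E_N$ is trivial over the preimage of each of the $d+1$ standard affine charts of $\CP^d$. There are c.p.c.\ order zero maps $\rho_0,\dots,\rho_d\colon\M_N\to C(Z_N,\End E_N)$ with $\sum_j\rho_j(1)=1$. Moreover,
\begin{equation}\label{eq:Ebounds}
\theta^N\precsim E_N^{\oplus(d+1)}\qquad\text{and}\qquad E_N\precsim\theta^N\otimes(\theta\oplus L).
\end{equation}
\end{lemma}

\begin{proof}
A unitary trivialisation of $L$ over the $j$th chart gives a unitary $t_j\colon\theta^N=Q\oplus\Lambda_\sigma\to E_N$ over its preimage. Let $(h_j)$ be a partition of unity subordinate to the charts, and put $\rho_j(x)=h_jt_jxt_j^*$. The column $(h_j^{1/2}t_j)_j$ is an isometry $\theta^N\to E_N^{\oplus(d+1)}$. The last assertion holds because $Q$ and $\Lambda_\sigma$ are subbundles of $\theta^N$.
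\end{proof}

\begin{proposition}\label{prop:nosection}
Suppose that the $d$-system is essential. Then, for every sufficiently large power of two $N$ and every $k\ge0$,
\begin{equation}\label{eq:nosection}
\theta^{k+1}\not\precsim\Hom(\Lambda,E_N)\oplus\theta^k\quad\text{over }Z_N.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi=(\RP^{\dim X+2})^{d+1}\subseteq BK$, and put
\begin{equation}
\eta=\sigma_0\Lambda^*-\Lambda_\sigma^*=\sum_{a=1}^d(\sigma_0-\sigma_a)V_a^*.
\end{equation}
The reduced real $K$-theory of a real projective space is a finite $2$-group. Hence $N\eta=0$ in $KO(X\times\Pi)$ for all large powers of two $N$. Fix such an $N$, large enough that there is also a smooth isometry $v\colon\Lambda\to\theta^N$ over $X$. Neither condition involves $k$.

Suppose that \eqref{eq:nosection} fails for some $k$. Consider the closed manifold
\begin{equation}
M=Z_N\times\RP^{2k}=\big(\St(\Lambda,\C^N)\times S^{2k}\big)/K,
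\end{equation}
where the zeroth factor of $K$ acts antipodally on $S^{2k}$. On $M$ define
\begin{equation}
F=\sigma_0\Hom(\Lambda,Q)\oplus\sigma_0\Hom(\Lambda,\Lambda_\sigma\otimes L)\oplus\sigma_0\R^{2k}\oplus W.
\end{equation}
The first three summands make up $\sigma_0(\Hom(\Lambda,E_N)\oplus\theta^k)$, so by assumption they contain $\sigma_0\theta^{k+1}$. The odd map $S^{2k}\subseteq\C^{k+1}$ is a nowhere-zero section of $\sigma_0\theta^{k+1}$. Hence $F$ has a nowhere-zero section.

Let $T_v$ be the tangent bundle along the fibres of $M\to X$. The defining equations $u^*u=1$ of the Stiefel manifold and $|y|^2=1$ of the sphere give
\begin{equation}
T_v\oplus\Herm(\Lambda_\sigma)\oplus\R\cong\Hom(\Lambda_\sigma,\theta^N)\oplus\sigma_0\R^{2k+1}.
\end{equation}
Together with $Q\oplus\Lambda_\sigma\cong\theta^N$, this yields a stable isomorphism
\begin{equation}
F-T_v\cong\xi+N\eta,
\end{equation}
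where the right side is pulled back along the natural map $M\to X\times BK$. The zero set $P$ of a transverse section of $F$ satisfies $TP\oplus F\cong TX\oplus T_v$. It therefore defines a class in $\Omega(X;\xi+N\eta)$, which is independent of the section. This class is zero by the previous paragraph.

We now compute the same class using another section. Writing $y=(y_0,\dots,y_{2k})\in S^{2k}$, put
\begin{equation}
s(u,y)=\big(y_0(1-uu^*)v,\ 0,\ (y_1,\dots,y_{2k}),\ [v^*u]\big).
\end{equation}
This is $K$-equivariant, so it is a section of $F$. If $s(u,y)=0$, then $y=\pm e_0$, and the first component shows that $u$ and $v$ have the same range. So $v^*u$ is unitary, and the last component shows that it is a sign on each $V_a$. Thus the zero set of $s$ is the copy $\{[v(x),e_0]:x\in X\}$ of $X$. The lift $(v,e_0)$ trivialises the principal $K$-bundle over this copy.

A vertical tangent vector at $(v,e_0)$ is a pair $(w,z)$, where $z\in\R^{2k}$ and $w\in\Hom(\Lambda,\C^N)$ has $v^*w$ skew-adjoint. Differentiating $s$ gives
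\begin{equation}
Ds(w,z)=\big(-(1-vv^*)w,\ 0,\ z,\ [v^*w]\big).
\end{equation}
This map is injective, since a skew-adjoint element of $\bigoplus_a\R1_{V_a}$ is zero. Its cokernel is the bundle $U$ of \eqref{eq:U}.

Choose a splitting $F|_X=Ds(T_v)\oplus U$ and extend it over a tubular neighbourhood of $X$. If the neighbourhood is small, the first component of $s$ in this splitting vanishes there exactly on $X$, and does so transversely. Let $t$ be a transverse section of $U$ over $X$. Extend it to a section of the second summand supported in the neighbourhood. Then $s+t$ is transverse, with zero set $t^{-1}(0)\subseteq X$. We conclude that $o(X,\xi+N\eta,U)=0$.

Finally, all the manifolds and bordisms involved have dimension at most $\dim X+1$. So $BK$ can be replaced by $\Pi$ in the definitions of $\Omega(X;\xi)$ and $\Omega(X;\xi+N\eta)$. A stable isomorphism $\xi+N\eta\cong\xi$ over $X\times\Pi$ identifies the two groups. It takes $o(X,\xi+N\eta,U)$ to $o(X,\xi,U)$, for some identification of $\xi$ with $U$. Hence $o(X,\xi,U)=0$, contrary to hypothesis.
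\end{proof}

\subsection{Preserving the obstruction}\label{sub:segal}

Let $G$ be a finite group. There are principal $G$-bundles $\tilde Y\to Y$ of closed manifolds with $\tilde Y$ as highly connected as we wish: embed $G$ in $U(m)$, and take the Stiefel manifold of $m$-frames in a large space. A virtual $G$-vector bundle $\xi$ on a manifold $X$ with trivial action induces a virtual bundle $\xi_Y$ on $X\times Y$. We write $\xi^G$ for its $G$-fixed part.

The proof of the next proposition includes a case of the Segal conjecture for universal spaces of families, in the spirit of \cite{LMM}. We derive what we need from Theorem~\ref{thm:segal}.

\begin{proposition}\label{prop:segal}
Let $G$ be a finite $2$-group, and let $\xi$ be a virtual $(G\times K)$-vector bundle on $X$ whose restriction to $G$ is stably isomorphic to a $G$-vector bundle $U$. Suppose that some element of $K$ reverses the orientation of the fibres of both $\xi$ and $\xi^G$. If $o(X,\xi^G,U^G)\ne0$, then $o(X\times Y,\xi_Y,U_Y)\ne0$ whenever $\tilde Y$ is sufficiently highly connected.
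\end{proposition}

\begin{proof}
Put $\hat G=G\times K$. Then $S=\Sp(X,\xi)$ is a finite genuine $\hat G$-spectrum with $\Phi^GS=\Sp(X,\xi^G)$. Set
\begin{equation}
T=S_{hK}\qquad\text{and}\qquad T_0=(\Phi^GS)_{hK}.
\end{equation}
Both are Thom spectra over $X\times BK$, so they are bounded below and have finitely generated homology groups. An element of $K$ acts by $-1$ on the homology of $S$ and of $\Phi^GS$, so $T$ and $T_0$ have no homology with coefficients in $\mathbb Z[\frac12]$. Their homotopy groups are therefore finite $2$-groups. In particular, $T_0$ is $2$-complete.

The inclusion $S^0\to S^U$ is $G$-equivariant. It defines a class $e_G(U)\in\pi_0(S^G)$ with $\Phi^Ge_G(U)=e(U^G)$. Let $o_\infty\in\pi_0(T^{hG})$ be the image of $e_G(U)$ under $S^G\to S^{hG}\to T^{hG}$.

We first show that it suffices to prove $o_\infty\ne0$. Taking sections over $X$ and then over $Y$ identifies $\Sp(X\times Y,\xi_Y)$ with the spectrum $\mathrm{Map}_G(\tilde Y_+,S)$ of equivariant maps. As $Y$ is a finite complex, this is a finite homotopy limit, so it commutes with homotopy $K$-orbits. Hence
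\begin{equation}
\Omega(X\times Y;\xi_Y)=\pi_0\mathrm{Map}_G(\tilde Y_+,T),
\end{equation}
and $o(X\times Y,\xi_Y,U_Y)$ is the pullback of $o_\infty$ along $\tilde Y\to EG$. Take a model of $EG$ with finite skeleta $EG^{(n)}$. The homotopy groups of $\mathrm{Map}_G(EG^{(n)}_+,T)$ are finite, so the $\lim^1$ term in the Milnor sequence vanishes. If $o_\infty\ne0$, it is thus non-zero on some $EG^{(n)}$. This skeleton maps equivariantly to any $n$-connected $\tilde Y$, and the reduction follows.

Let $\cF$ be the family of subgroups of $\hat G$ that meet $K$ trivially. Let $E\cF$ be its universal space, and put $S'=E\cF_+\wedge S$. As $K$-spaces, both $E\cF$ and $(E\cF)^G$ are models for $EK$. The Adams isomorphism therefore identifies $(S')^K$ with $T$, as a spectrum with $G$-action, and identifies $(\Phi^GS')^K$ with $T_0$. We obtain maps
\begin{equation}
T^{hG}\xleftarrow{\ \alpha\ }(S')^{\hat G}\xrightarrow{\ \beta\ }T_0.
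\end{equation}
The Wirthm\"uller isomorphism and the $\hat G$-map $\hat G/G\to E\cF$ give
\begin{equation}
S^G\simeq\big((\hat G/G)_+\wedge S\big)^{\hat G}\longrightarrow(S')^{\hat G}.
\end{equation}
Let $\tilde o$ be the image of $e_G(U)$. On underlying spaces and on $G$-fixed points, the map $\hat G/G\to E\cF$ is the inclusion $K\to EK$ of an orbit, which induces the canonical map to homotopy orbits. So
\begin{equation}
\alpha(\tilde o)=o_\infty\qquad\text{and}\qquad\beta(\tilde o)=o(X,\xi^G,U^G)\ne0.
\end{equation}
Since $T_0$ is $2$-complete, $\tilde o$ remains non-zero in the $2$-completion of $(S')^{\hat G}$. It is now enough to show that $\alpha$ is an equivalence after $2$-completion.

Call a genuine $\hat G$-spectrum $R$ \emph{good} if $R^{\hat G}\to(R^K)^{hG}$ is an equivalence after $2$-completion. Good spectra are closed under fibres and cofibres, and we must show that $S'$ is good. For $J\le K$, let $\tilde E_J$ be the pointed $\hat G$-space whose $H$-fixed points are equivalent to $S^0$ if $H\supseteq J$, and are contractible otherwise. The $\hat G$-fixed and $K$-fixed points of $\tilde E_J\wedge S$ are $(\Phi^JS)^{\hat G/J}$ and $(\Phi^JS)^{K/J}$. The spectrum $\Phi^JS$ is finite. By Theorem~\ref{thm:segal} for $\hat G/J$ and for $K/J$, both the composite and the second arrow in
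\begin{equation}
(\Phi^JS)^{\hat G/J}\longrightarrow\big((\Phi^JS)^{K/J}\big)^{hG}\longrightarrow(\Phi^JS)^{h(\hat G/J)}
\end{equation}
are equivalences after $2$-completion. So $\tilde E_J\wedge S$ is good for every $J\le K$, including the trivial subgroup, for which $\tilde E_J=S^0$.

A subgroup lies in $\cF$ exactly when it contains no non-trivial $J\le K$. Hence, stably,
\begin{equation}
E\cF_+\simeq\bigwedge_{1\ne J\le K}\mathrm{fib}\big(S^0\to\tilde E_J\big).
\end{equation}
As $\tilde E_J\wedge\tilde E_{J'}\simeq\tilde E_{JJ'}$, it follows that $S'$ is obtained from the spectra $\tilde E_J\wedge S$ by taking finitely many fibres. So $S'$ is good.
\end{proof}

A tensor power of the two-dimensional irreducible representation of the quaternion group $Q_8$ is an irreducible representation of a power of $Q_8$. So every power of two is the dimension of an irreducible representation of a finite $2$-group.

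\begin{corollary}\label{cor:essential}
\leavevmode
\begin{enumerate}[(i)]
\item There is an essential $d$-system in which every $V_a$ has rank $2^{d+1}$.
\item Let $(X,V_1,\dots,V_d)$ be essential, and let $R$ be an irreducible unitary representation of a finite $2$-group $G$. Then the system $(X\times Y,V_1\otimes R_Y,\dots,V_d\otimes R_Y)$ is essential whenever $\tilde Y$ is sufficiently highly connected.
\end{enumerate}
\end{corollary}

\begin{proof}
When the $V_a$ are $G$-vector bundles, \eqref{eq:xi} and \eqref{eq:U} define $G$-equivariant objects $\xi$ and $U$, and their identification is equivariant. The element $(-1,1,\dots,1)\in K$ acts on the first two terms of \eqref{eq:xi} complex linearly, on the last term by $-1$, and trivially on the rest. So it reverses the orientation of $\xi$ and of $\xi^G$. By Proposition~\ref{prop:segal}, we only need to check in each case that $o(X,\xi^G,U^G)\neq0$.

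(i): Take $X=\CP^d$ and $G=Q_8^{d+1}\times\{\pm1\}^d$. Twisting by the coordinate characters of $\{\pm1\}^d$ gives pairwise inequivalent irreducible representations $V_1,\dots,V_d$ of dimension $2^{d+1}$. By Schur's lemma, $U^G=L^{\oplus d}$. This bundle has a transverse section with exactly one zero, and a single point does not bound.

(ii): Apply the formulae to the $G$-vector bundles $V_a\otimes R$. By Schur's lemma, $\End(R)^G=\C1$ and $\Herm(R)^G=\R1$. So $\xi^G$ and $U^G$ are the bundles attached to the original system.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $1\le d\le i$, consider the universal unital $\Cs$-algebra generated by the ranges of c.p.c.\ order zero maps $\rho_0,\dots,\rho_d$ on $\M_{2^i}$ with $\sum_j\rho_j(1)=1$. Let $D_{d,i}$ be its quotient by the common kernel of its finite-dimensional representations. This is non-zero, since we may take $\rho_j=\frac1{d+1}\id$. It is separable and residually finite-dimensional, and it has the same universal property among residually finite-dimensional algebras. In particular, the inclusion $\M_{2^i}\subseteq\M_{2^{i+1}}$ induces a unital $^*$-homomorphism $\iota\colon D_{d,i}\to D_{d,i+1}$. So that $A$ can be treated together with the $B_d$, we put $D_{0,i}=\C$ for $i\ge1$.

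Simplicity will come from adding finite-dimensional representations to the connecting maps, as in \cite{Vi98,Da00}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $d\ge1$, use Corollary~\ref{cor:essential}(i) to fix an essential $d$-system with bundles of rank $2^{d+1}$. Call its base $X_{d,d}$.

\emph{The construction.} We construct, recursively in $i\ge1$, a closed connected manifold $X_i$ with a Hermitian bundle $H_i$. For each $1\le d\le i$ we also construct an essential $d$-system whose base $X_{d,i}$ is a Cartesian factor of $X_i$. We write
\begin{equation}
A_i=C(X_i,\End H_i)\qquad\text{and}\qquad B_{d,i}=A_i\otimes D_{d,i}\quad(0\le d\le i),
\end{equation}
and fix a dense sequence in each $B_{d,i}$ as soon as it is defined. Start with $X_1=X_{1,1}$ and $H_1=\theta$.

Suppose that stage $i$ has been constructed. For $0\le d\le i$, let $\cF_{d,i}\subseteq B_{d,i}$ consist of the images of the first $i$ terms of the dense sequences in the algebras $B_{d,j}$ with $j\le i$. The representations $\ev_x\otimes\pi$, with $\pi$ finite-dimensional, separate the points of $B_{d,i}$. Taking direct sums and multiples, we find a non-empty finite set $\Sigma_i\subseteq X_i$ and unital representations $\pi_{d,i}\colon D_{d,i}\to\M_{m_i}$ of a common dimension, such that the maps $\epsilon_{d,i}=\bigoplus_{x\in\Sigma_i}\ev_x\otimes\pi_{d,i}$ satisfy
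\begin{equation}\label{eq:norming}
\|\epsilon_{d,i}(b)\|\ge\tfrac12\|b\|,\qquad b\in\cF_{d,i},\quad0\le d\le i.
\end{equation}
Put $s_i=|\Sigma_i|m_i$. Choose an irreducible representation of a finite $2$-group, of dimension
\begin{equation}\label{eq:growth}
r_i\ge8^{i+1}s_i.
\end{equation}
By Corollary~\ref{cor:essential}(ii), there is a closed connected manifold $Y_i$, with associated bundle $R_i$ of rank $r_i$, such that for every $1\le d\le i$, tensoring the bundles of our $d$-system with $R_i$ gives an essential $d$-system on $X_{d,i+1}=X_{d,i}\times Y_i$. Define
\begin{equation}
X_{i+1}=X_i\times Y_i\times X_{i+1,i+1},\qquad H_{i+1}=(H_i\otimes R_i^*)\oplus\bigoplus_{x\in\Sigma_i}(H_i)_x\otimes\theta^{m_i}.
\end{equation}
The unital connecting map $B_{d,i}\to B_{d,i+1}$ is block diagonal for this decomposition:
\begin{equation}\label{eq:connecting}
a\otimes b\longmapsto\big((a\otimes1_{R_i^*})\otimes\iota(b)\big)\oplus\big(\epsilon_{d,i}(a\otimes b)\otimes1_{D_{d,i+1}}\big).
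\end{equation}
For $d=0$ this is an injective map $A_i\to A_{i+1}$. The connecting maps commute with the embeddings $a\mapsto a\otimes1$ of $A_i$ in $B_{d,i}$. Let $B_d=\varinjlim_iB_{d,i}$ and $A=B_0$. Then $A$ is a separable unital AH algebra, and we obtain unital $^*$-homomorphisms $\phi_d\colon A\to B_d$.

\emph{Simplicity.} Let $d\ge0$, and let $I$ be a proper ideal of $B_d$. If $b\in B_{d,i}$ has $\epsilon_{d,i}(b)\ne0$, then the second block in \eqref{eq:connecting} is a nowhere-zero element of $A_{i+1}$. So the image of $b$ is full in $B_{d,i+1}$. Therefore the kernel of $B_{d,i}\to B_d/I$ is contained in $\ker\epsilon_{d,i}$. By \eqref{eq:norming}, we have $\|b+I\|\ge\frac12\|b\|$ on a dense subset of $B_d$, and so $I=0$. Thus $A$ and all the $B_d$ are simple, and each $\phi_d$ is an embedding.

From now on, fix $d\ge1$.

\emph{The upper bound.} Let $\cF$ be a finite subset of $\bigcup_iA_i$, and let $\delta>0$. The algebra $A\otimes\M_{2^\infty}$ is simple, nuclear and $\cZ$-stable, so it has nuclear dimension at most one (\cite{CETWW}). Hence there are finite-dimensional algebras $F_0,F_1$, c.p.c.\ maps $\psi_l\colon A\to F_l$ and c.p.c.\ order zero maps $\chi_l\colon F_l\to A\otimes\M_{2^\infty}$ with
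\begin{equation}\label{eq:twocolours}
\|\chi_0\psi_0(a)+\chi_1\psi_1(a)-a\otimes1\|<\delta,\qquad a\in\cF.
\end{equation}
After a perturbation, we may assume that the $\chi_l$ take values in $A_i\otimes\M_{2^i}$ for some $i\ge d$ with $\cF\subseteq A_i$. The maps $\id\otimes\rho_j\colon A_i\otimes\M_{2^i}\to B_{d,i}$ are c.p.c.\ and order zero. Their sum is unital and sends $a\otimes1$ to $a\otimes1$. Applying this sum to \eqref{eq:twocolours}, we see that
\begin{equation}
\sum_{j=0}^d\sum_{l=0}^1\big((\id\otimes\rho_j)\circ\chi_l\big)\circ\psi_l
\end{equation}
approximates $\phi_d$ within $\delta$ on $\cF$. It uses $2d+2$ colours, so $\dimnuc(\phi_d)\le2d+1$.

\emph{The lower bound.} Projections in $A_i\otimes\K$ correspond to vector bundles on $X_i$. The connecting map sends a bundle $P$ to
\begin{equation}\label{eq:bundlemap}
(P\otimes R_i^*)\oplus\theta^{s_i\rank P}.
\end{equation}
Let $p\in A_d\otimes\K$ correspond to $\theta^{d+1}$. Let $q_1,\dots,q_d$ correspond to the duals of the bundles of the $d$-system on $X_{d,d}$. As $2^{d+1}>d+1$, \eqref{eq:rank} shows that $p<_sq_a$ for every $a$. We claim that
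\begin{equation}\label{eq:claim}
\phi_d(p)\not\precsim\phi_d(q_1)\oplus\dots\oplus\phi_d(q_d).
\end{equation}
Given this, Lemma~\ref{lem:comparison} shows that $\dimnuc(\phi_d)\ge d$. The remaining assertions of the theorem follow by taking $q=q_1$ and using Lemma~\ref{lem:Zstable}.

If \eqref{eq:claim} fails, then the subequivalence holds in $B_{d,i}\otimes\K$ for some $i\ge d$. Embed $X=X_{d,i}$ in $X_i$ as a slice, put $n=\dim X$, and use the notation of Section~\ref{sec:machinery} for the essential $d$-system on $X$. By \eqref{eq:bundlemap}, over $X$ the image of $p$ corresponds to $P^{\oplus(d+1)}$ and the image of $\bigoplus_aq_a$ corresponds to $\Lambda^*\oplus P'$, for bundles $P$ and $P'$ of ranks
\begin{equation}
t=\prod_{j=d}^{i-1}(r_j+s_j)\qquad\text{and}\qquad t'=d\,2^{d+1}\Big(t-\prod_{j=d}^{i-1}r_j\Big).
\end{equation}
By \eqref{eq:growth},
\begin{equation}
t'\le d\,2^{d+1}\,t\sum_{j\ge d}\frac{s_j}{r_j}\le\frac{2d}{7\cdot4^d}\,t<\frac t2,
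\end{equation}
so $t\ge2t'+1$.

Let $N>\max(2n,2^i)$ be a power of two to which Proposition~\ref{prop:nosection} applies. Restricting the maps of Lemma~\ref{lem:E} to a unital copy of $\M_{2^i}$ gives a unital $^*$-homomorphism $D_{d,i}\to C(Z_N,\End E_N)$. Hence there is a $^*$-homomorphism
\begin{equation}
B_{d,i}\longrightarrow C\big(Z_N,\End(H_i\otimes E_N)\big)
\end{equation}
that sends $a\otimes1$ to $a\otimes1_{E_N}$. Applying it to our subequivalence gives
\begin{equation}\label{eq:false}
(P\otimes E_N)^{\oplus(d+1)}\precsim\Hom(\Lambda,E_N)\oplus(P'\otimes E_N)\quad\text{over }Z_N.
\end{equation}
Now use \eqref{eq:Ebounds}, together with \eqref{eq:rank} applied over $X$, to get
\begin{equation}
\begin{gathered}
\theta^{tN-n}\precsim P\otimes\theta^N\precsim(P\otimes E_N)^{\oplus(d+1)},\\
P'\otimes E_N\precsim P'\otimes\theta^N\otimes(\theta\oplus L)\precsim\theta^{2t'N+n}.
\end{gathered}
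\end{equation}
Put $k=2t'N+n$. Then $tN-n\ge2t'N+N-n\ge k+1$. So \eqref{eq:false} implies $\theta^{k+1}\precsim\Hom(\Lambda,E_N)\oplus\theta^k$, contradicting Proposition~\ref{prop:nosection}. This proves \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gamma}}\label{sec:gamma}

Matui and Sato's proof of property (SI) uses strict comparison only for elements built from the domain. We shall see that Lemma~\ref{lem:comparison} can take its place.

In this section $A$ is simple, separable, unital, nuclear and infinite-dimensional, and $\phi\colon A\to B$ is unital. We suppress $\phi$ and regard $A_\omega$ as a subalgebra of $B_\omega$. The following lemma isolates the excision step of \cite{MS12}.

\begin{lemma}\label{lem:excision}
Let $\cF\subseteq A$ be finite and let $\epsilon>0$. There are $c_1,\dots,c_l$, $w_1,\dots,w_l\in A$ and a non-zero $g\in A_+$ with the following property. If $r,r'\in\overline{gB_\omega}$ are contractions and $r^*r'$ commutes with $A$, then $s=\sum_iw_irc_i$ and $s'=\sum_iw_ir'c_i$ satisfy
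\begin{equation}
\|s^*as'-r^*r'a\|<\epsilon,\qquad a\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
Fix a pure state $\lambda$ on $A$. By \cite[Lemma~3.1]{MS12}, there are $c_i,w_i\in A$ with
\begin{equation}\label{eq:MS}
\Big\|a-\sum_{i,j}\lambda(w_i^*aw_j)c_i^*c_j\Big\|<\frac\epsilon2,\qquad a\in\cF.
\end{equation}
Let $0<\delta<1$. Pure states can be excised (\cite{AAP}), so there is $h\in A_+$ of norm one with $\|h(x-\lambda(x))h\|<\delta$ for all $x=w_i^*aw_j$ with $a\in\cF$. Put $g=(h-(1-\delta))_+$. For $r,r'$ as in the statement, $\|hr-r\|\le\delta$ and $\|hr'-r'\|\le\delta$. Hence
\begin{equation}
\|r^*xr'-\lambda(x)r^*r'\|\le\delta(1+4\|x\|).
\end{equation}
For small enough $\delta$, this and \eqref{eq:MS} give the result.
\end{proof}

We also use a standard fact. If $a,b$ are positive matrices over $A$, $b\ne0$, and $d_\tau(a)<d_\tau(b)$ for every tracial state $\tau$, then
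\begin{equation}\label{eq:traces}
(a-\delta)_+<_sb\quad\text{for all }\delta>0.
\end{equation}
This follows from \cite[Proposition~2.1]{OPR} and the fact that quasitraces on $A$ are traces (\cite{Ha14}). It includes the case that there are no traces.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Lemma~\ref{lem:Zstable} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is trivial. Suppose that $\dimnuc(\phi)\le n$. Let $\cF\subseteq A$ be a finite set containing $1$, let $\epsilon>0$, and take $c_i$, $w_i$ and $g$ from Lemma~\ref{lem:excision}. As $\overline{gAg}$ is infinite-dimensional, it contains pairwise orthogonal non-zero positive contractions $g_0,\dots,g_n$.

We shall twice use the following observation. If $e\in B_\omega\cap A'$ and $s\in B_\omega$ satisfy $s^*as=ea$ for all $a\in A$, then $(as-sa)^*(as-sa)=0$, so $s$ commutes with $A$.

Suppose first that $A$ has no traces. By \eqref{eq:traces}, $1\oplus1<_sg_j$ for every $j$. Lemma~\ref{lem:comparison} gives $1\oplus1\precsim g$ in $B$, so $\overline{gB}$ contains two isometries with orthogonal ranges. As $\cF$ and $\epsilon$ are arbitrary, Lemma~\ref{lem:excision} and Kirchberg's $\epsilon$-test (\cite[Appendix~A]{Ki06}) give $s_1,s_2\in B_\omega$ with $s_i^*as_j=\delta_{ij}a$ for all $a\in A$. These are isometries in $B_\omega\cap A'$ with orthogonal ranges. So $B_\omega\cap A'$ contains a unital copy of $\cO_\infty$, and hence of $\cZ$.

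Now suppose that $A$ has traces and uniform property $\Gamma$. Then $A$ is uniformly McDuff (\cite[Theorem~4.6]{CETW}). That is, for each $m\ge2$ there is a c.p.c.\ order zero map $\rho\colon\M_m\to A_\omega\cap A'$ with $\tau(\rho(1))=1$ for every limit trace $\tau$. Fix such a map, independently of $\cF$ and $\epsilon$, and put $e=1-\rho(1)$ and $f=\rho(e_{11})$.

Let $0<\delta<1$, and put $f_\delta=(f-(1-\delta))_+$ and $b_j=g_jf_\delta$. Every limit trace has $\tau(f_\delta)=\delta/m$. By simplicity, we can write $1$ as a finite sum $\sum_\nu x_\nu^*g_jx_\nu$. Since $f_\delta$ commutes with $A$, this gives $\tau(f_\delta)\le\sum_\nu\|x_\nu\|^2\tau(b_j)$. So there is $\gamma>0$ with $\tau(b_j)\ge3\gamma$ for all $j$ and all limit traces $\tau$.

Lift $e$ and $f_\delta$ to sequences $(e_k)$ and $(f_{\delta,k})$ of positive contractions in $A$. Put $b_{j,k}=g_j^{1/2}f_{\delta,k}g_j^{1/2}$. For fixed $k$ these elements are pairwise orthogonal. For all $k$ in a set belonging to $\omega$, every tracial state $\tau$ on $A$ satisfies
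\begin{equation}
d_\tau\big((e_k-\delta)_+\big)<\gamma<d_\tau\big((b_{j,k}-\gamma)_+\big),\qquad j=0,\dots,n.
\end{equation}
For these $k$, \eqref{eq:traces} and Lemma~\ref{lem:comparison} give $(e_k-2\delta)_+\precsim(\sum_jb_{j,k}-\gamma)_+$ in $B$. So there is $r_k\in B$ with $r_k^*r_k=(e_k-3\delta)_+$ and with $r_kr_k^*$ in the hereditary subalgebra generated by $(\sum_jb_{j,k}-\gamma)_+$.

Let $r\in B_\omega$ be represented by $(r_k)$, and let $\kappa(x)=\min(x/\gamma,1)$. Then $r^*r=(e-3\delta)_+$ and $\kappa(\sum_jb_j)r=r$. As $\sum_jb_j$ is the product of the commuting elements $f_\delta$ and $\sum_jg_j$, it follows that $r$ lies in both $\overline{f_\delta B_\omega}$ and $\overline{gB_\omega}$. In particular, $\|fr-r\|\le\delta$. By Lemma~\ref{lem:excision}, the element $s=\sum_iw_irc_i$ satisfies
\begin{equation}
\|s^*as-ea\|<\epsilon+3\delta\|a\|\quad(a\in\cF),\qquad\|fs-s\|\le\delta\sum_i\|w_i\|\|c_i\|.
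\end{equation}
Here $\delta$ was chosen after the $c_i$ and $w_i$. The $\epsilon$-test therefore gives $s\in B_\omega$ with $fs=s$ and $s^*as=ea$ for all $a\in A$. Thus
\begin{equation}
s\in B_\omega\cap A',\qquad s^*s=1-\rho(1),\qquad\rho(e_{11})s=s.
\end{equation}
By \cite[Proposition~5.1]{RW10}, these relations give a unital $^*$-homomorphism from the dimension drop algebra $\cZ_{m,m+1}$ to $B_\omega\cap A'$.

Finally, let $\mu,\nu$ be coprime and let $m\ge\mu\nu$. Then $\cZ_{\mu,\nu}$ has unital representations on $\C^m$ and on $\C^{m+1}$. Any two unital representations of $\cZ_{\mu,\nu}$ of the same finite dimension are homotopic. Indeed, each is homotopic to a sum of endpoint representations with fewer than $\nu$ summands of dimension $\mu$, and the dimension determines such a sum. A homotopy between the two resulting representations on $\C^m\otimes\C^{m+1}$ is a unital $^*$-homomorphism $\cZ_{\mu,\nu}\to\cZ_{m,m+1}$. So every prime dimension drop algebra maps unitally to $B_\omega\cap A'$. As $\cZ$ is a unital inductive limit of these algebras (\cite{JS99}), one more application of the $\epsilon$-test proves (ii).
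\end{proof}

\section{Extensions}\label{sec:ext}

The bundles $E_N$ become trivial over each cell of $\CP^d$. Filtering by these cells turns the construction of Section~\ref{sec:proof} into an iterated extension of maps of small dimension.

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Keep the notation of Section~\ref{sec:proof}. For each $i\ge d$, choose $N=N_i$ as in the proof of \eqref{eq:claim}, so that \eqref{eq:false} is false. Put
\begin{equation}
C_i=C\big(Z_{N_i},\End(H_i\otimes E_{N_i})\big)\qquad\text{and}\qquad J_0=\prod_iC_i\Big/\bigoplus_iC_i.
\end{equation}
The maps $A_i\to C_i$ induce a unital $^*$-homomorphism $A\to J_0$. The maps $Z_{N_i}\to\CP^d$ induce a unital $^*$-homomorphism from $C(\CP^d)$ to the centre of $J_0$. Together they define
\begin{equation}
\Phi\colon I_0=C(\CP^d)\otimes A\longrightarrow J_0.
\end{equation}
A subequivalence $\Phi(1\otimes p)\precsim\bigoplus_a\Phi(1\otimes q_a)$ would give \eqref{eq:false} for large $i$. So $\dimnuc(\Phi)\ge d$ by Lemma~\ref{lem:comparison}.

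With $\CP^{-1}=\emptyset$, let $I_j$ and $J_j$ be the ideals generated by $C_0(\CP^d\setminus\CP^{j-1})$. The chart $O_j=\{z_j\ne0\}$ is disjoint from $\CP^{j-1}$, and it meets $\CP^j$ in $\CP^j\setminus\CP^{j-1}\cong\C^j$. The trivialisations of the bundles $E_{N_i}$ over $O_j$ extend the restriction of $\Phi$ to a $^*$-homomorphism
\begin{equation}
C_0(O_j)\otimes A\otimes\M_{2^\infty}\longrightarrow J_j.
\end{equation}
It sends $C_0(O_j\setminus\CP^j)\otimes A\otimes\M_{2^\infty}$ into $J_{j+1}$. So the induced map $I_j/I_{j+1}\to J_j/J_{j+1}$ factors through $C_0(\C^j)\otimes A\otimes\M_{2^\infty}$. This is an ideal in a $\cZ$-stable AH algebra, and such algebras have nuclear dimension at most $2$ (\cite{TW14}).
\end{proof}

Taking $d=3$ and arguing by induction along the filtration, we obtain a morphism of extensions whose nuclear dimension is strictly larger than those of both induced maps.

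\begin{remark}
Two questions are left open. We have not determined the exact value of $\dimnuc(\phi_d)$, so we do not know whether every integer occurs for embeddings of simple algebras. Also, the algebras $B_d$ are built from free products of cones, and we do not claim that they are nuclear. We do not know the answer to Question~\ref{q:main} when $B$ is required to be nuclear. By Theorem~\ref{thm:gamma}, the domain of a counterexample would again have to fail uniform property $\Gamma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAP} C.~Akemann, J.~Anderson and G.~Pedersen, \emph{Excising states of $\Cs$-algebras}, Canad. J. Math. \textbf{38} (1986).

\bibitem{Ba92} T.~Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology \textbf{31} (1992).

\bibitem{BGSW} J.~Bosa, J.~Gabe, A.~Sims and S.~White, \emph{The nuclear dimension of $\cO_\infty$-stable $\Cs$-algebras}, Adv. Math. \textbf{401} (2022), 108250.

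\bibitem{BV} J.~Bosa and E.~Vilalta, \emph{Pure $^*$-homomorphisms}, arXiv:2406.10949.

\bibitem{BW19} L.~Brake and W.~Winter, \emph{The Toeplitz algebra has nuclear dimension one}, Bull. Lond. Math. Soc. \textbf{51} (2019).

\bibitem{Ca84} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984).

\bibitem{CETW} J.~Castillejos, S.~Evington, A.~Tikuisis and S.~White, \emph{Uniform property $\Gamma$}, Int. Math. Res. Not. (2022).

\bibitem{CETWW} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White and W.~Winter, \emph{Nuclear dimension of simple $\Cs$-algebras}, Invent. Math. \textbf{224} (2021).

\bibitem{CN} J.~Castillejos and R.~Neagu, \emph{On topologically zero-dimensional morphisms}, arXiv:2307.09053.

\bibitem{Da00} M.~Dadarlat, \emph{Nonnuclear subalgebras of AF algebras}, Amer. J. Math. \textbf{122} (2000).

\bibitem{EFS} S.~Evington, G.~Faurot and C.~Schafhauser, \emph{The nuclear dimension of extensions and graph $\Cs$-algebras}, arXiv:2611.03082.

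\bibitem{EHSSTW} S.~Evington, S.~Hua, C.~Schafhauser, A.~Seth, A.~Tikuisis and S.~White, \emph{Regular simple nuclear $\Cs$-algebras}, arXiv:2610.09390.

\bibitem{ENSW} S.~Evington, A.~C.~S.~Ng, A.~Sims and S.~White, \emph{Nuclear dimension of extensions of commutative $\Cs$-algebras by Kirchberg algebras}, arXiv:2409.12872.

\bibitem{Ga20} J.~Gabe, \emph{A new proof of Kirchberg's $\cO_2$-stable classification}, J. Reine Angew. Math. \textbf{761} (2020).

\bibitem{Ha14} U.~Haagerup, \emph{Quasitraces on exact $\Cs$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014).

\bibitem{JS99} X.~Jiang and H.~Su, \emph{On a simple unital projectionless $\Cs$-algebra}, Amer. J. Math. \textbf{121} (1999).

\bibitem{KT26} E.~Kessinger and A.~Toms, \emph{Subquadratic growth and uniform property $\Gamma$}, arXiv:2607.23817.

\bibitem{Ki06} E.~Kirchberg, \emph{Central sequences in $\Cs$-algebras and strongly purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer, 2006.

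\bibitem{Ko81} U.~Koschorke, \emph{Vector fields and other vector bundle morphisms: a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.

\bibitem{LMM} L.~G.~Lewis, J.~P.~May and J.~McClure, \emph{Classifying $G$-spaces and the Segal conjecture}, CMS Conf. Proc. \textbf{2} (1982).

\bibitem{LMS} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{MS12} H.~Matui and Y.~Sato, \emph{Strict comparison and $\cZ$-absorption of nuclear $\Cs$-algebras}, Acta Math. \textbf{209} (2012).

\bibitem{OAI} OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary subquotients}, preprint, github.com/openai/math, 2026.

\bibitem{OPR} E.~Ortega, F.~Perera and M.~R{\o}rdam, \emph{The corona factorization property, stability, and the Cuntz semigroup of a $\Cs$-algebra}, Int. Math. Res. Not. (2012).

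\bibitem{Ro11} L.~Robert, \emph{Nuclear dimension and $n$-comparison}, M\"unster J. Math. \textbf{4} (2011).

\bibitem{Ro04} M.~R{\o}rdam, \emph{The stable and the real rank of $\cZ$-absorbing $\Cs$-algebras}, Internat. J. Math. \textbf{15} (2004).

\bibitem{RW10} M.~R{\o}rdam and W.~Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010).

\bibitem{TW14} A.~Tikuisis and W.~Winter, \emph{Decomposition rank of $\cZ$-stable $\Cs$-algebras}, Anal. PDE \textbf{7} (2014).

\bibitem{To26} A.~Toms, \emph{Schubert calculus and uniform property $\Gamma$}, arXiv:2606.12188.

\bibitem{Va26} A.~Vaccaro, \emph{Stable rank one, tracial local homogeneity and uniform property $\Gamma$}, arXiv:2604.24682.

\bibitem{Vi98} J.~Villadsen, \emph{Simple $\Cs$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998).

\bibitem{Vi99} J.~Villadsen, \emph{On the stable rank of simple $\Cs$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999).

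\bibitem{Wi09} W.~Winter, \emph{Covering dimension for nuclear $\Cs$-algebras II}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem{Wi12} W.~Winter, \emph{Nuclear dimension and $\cZ$-stability of pure $\Cs$-algebras}, Invent. Math. \textbf{187} (2012).

\bibitem{WZ09} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009).

\bibitem{WZ10} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $\Cs$-algebras}, Adv. Math. \textbf{224} (2010).

\end{thebibliography}
\end{document}
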